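\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\WKLo}{\mathsf{WKL}_0}
\newcommand{\WKLs}{\mathsf{WKL}^*_0}
\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\BS}[1]{\mathrm{B}\Sigma^0_{#1}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma^0_{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rst}{{\upharpoonright}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The strength of Ramsey's theorem for\\ $n$-tuples and a fixed number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $n\ge2$ we define a number $t_n$ and prove that Ramsey's theorem for $n$-tuples and a fixed number of colors, with $t_n$ colors allowed on the solution, is $\Pi^1_1$-conservative over $\BS{n}$. This is optimal: over $\BS{n-1}$ the principle implies $\BS{n}$, and with fewer colors allowed it implies all of Peano arithmetic.
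\end{abstract}

\section{Introduction}

One measure of a combinatorial theorem is the amount of induction it proves over $\RCAo$. For Ramsey's theorem for pairs this amount is now known. Hirst \cite{Hirst} showed that $\RT^2_2$ implies $\BS2$ and that $\RT^2$, the version for arbitrarily many colors, implies $\BS3$. Cholak/Jockusch/Slaman \cite{CJS} gave the upper bounds $\IS2$ and $\IS3$. Both gaps have since been closed in favor of collection.

\begin{thm}[Slaman/Yokoyama \cite{SY}]
$\WKLo+\RT^2$ is $\Pi^1_1$-conservative over $\BS3$.
\end{thm}

\begin{thm}[Hwang \cite{Hwang}]\label{thm:hwang}
$\RCAo+\RT^2_2$ is $\Pi^1_1$-conservative over $\BS2$.
\end{thm}

The case of a fixed number of colors took much longer. It was preceded by the partial results of \cite{CSY,PY,LPY}.

Does Theorem~\ref{thm:hwang} have a counterpart for $n$-tuples? Since $\RT^3_2$ is equivalent to $\ACAo$, one must allow several colors on the solution. Let $\RT^n_{k,\ell}$ state that every $f:[\mathbb N]^n\to k$ takes at most $\ell$ values on $[H]^n$ for some infinite $H$. Wang \cite{Wang} proved that this does not imply $\ACAo$ when $\ell$ is large. Cholak/Patey \cite{CP} showed that cone avoidance starts exactly when $\ell$ reaches the Catalan number $d_{n-1}$, where $d_1,d_2,d_3=1,2,5$. On the first-order side, the following lower bound is known.

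\begin{thm}[Dorais et al.\ {\cite[Proposition 5.7]{DDHMS}}]\label{thm:dorais}
$\RCAo+\RT^3_{4,3}$ implies $\RT^2$, and hence $\BS3$.
\end{thm}

Miyata/Yokoyama \cite{MY} obtained lower bounds in every dimension for arbitrarily many colors. They point out that the problem is open for a fixed number of colors.

We extend Hirst's lower bound for $\RT^2_2$ and Hwang's theorem to every dimension. We define numbers $t_2=1$, $t_3=2$, $t_4=11,\dots$ such that the first-order part of
\[
\RCAo+\RT^2_{2,1}+\RT^3_{3,2}+\RT^4_{12,11}+\dots+\RT^n_{t_n+1,t_n}
\]
is exactly $\BS n$. If any of the numbers $t_i$ is lowered, the first-order part becomes Peano arithmetic.

The proof draws on several earlier ideas.
\begin{itemize}
\item Replacing a complicated coloring by a member of a $\Pi^0_1$ class, and controlling a jump by a PA degree, go back to \cite{SS,CJS}.
\item Towers of Scott sets were used for iterated jump control by Monin/Patey \cite{MP} and in \cite{LPM}.
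\item As in \cite{SY}, we build solutions for all choices of colors at once and use Shore blocking along a cut. As in \cite{FKWY,Patey}, the last jump is placed in a model of $\WKLs$.
\item The lower bound uses moduli of jumps, as in \cite{DDHMS,CP}.
\end{itemize}
We know Theorem~\ref{thm:hwang} from its statement in \cite{Patey} and have not seen its proof. Our argument does not use it and reproves it for $n=2$. No novelty is claimed for that case, or for the counting in Lemma~\ref{lem:block} as far as pairs are concerned. For background see \cite{Simpson}.

\section{The first-order part of $\RT^n_{k,\ell}$}

The numbers $n,k,\ell$ are always standard, and $\ell\ge1$. By repeated application, $\RT^n_{\ell+1,\ell}$ implies $\RT^n_{k,\ell}$ for each $k$. The number $t_n$ is the number of leaves of an explicit finite tree, described in Section~\ref{sec:tree}.

\begin{thm}\label{thm:main}
Let $n\ge2$.
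\begin{enumerate}
\item $\WKLo+\BS n+\{\RT^i_{k,t_i}:2\le i\le n,\ k\in\omega\}$ is $\Pi^1_1$-conservative over $\RCAo+\BS n$.
\item $\RCAo+\BS{n-1}+\RT^n_{t_n+1,t_n}$ proves $\BS n$.
\item If $\ell<t_n$, then $\RCAo+\BS{n-1}+\RT^n_{\ell+1,\ell}$ proves $\IS r$ for every $r$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Suppose $\ell_i\le t_i$ for $2\le i\le n$, and let $T=\RCAo+\{\RT^i_{\ell_i+1,\ell_i}:2\le i\le n\}$. If $\ell_i=t_i$ for all $i$, then $T$ has the same $\Pi^1_1$ consequences as $\RCAo+\BS n$. Otherwise it has the same $\Pi^1_1$ consequences as $\ACAo$.
\end{cor}

\begin{proof}
By part 2 and induction on $i$, $T$ proves $\BS n$. Now apply part 1 or part 3. In the second case, note that $\ACAo$ proves $T$ and is $\Pi^1_1$-conservative over $\RCAo$ with arithmetical induction.
\end{proof}

For example, $\RT^2_2+\RT^3_{3,2}+\RT^4_{6,5}$ has Peano arithmetic as its first-order part, although by \cite{CP} it does not imply $\ACAo$.

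All our models $M$ satisfy $\exp$. Within $M$, \emph{finite} means coded and \emph{infinite} means unbounded. We write $X\le_TY$ if $X$ is $\Delta^Y_1$ in $M$, and jumps are computed in $M$. Recall that for $r\ge1$, $(M,\{X\})\models\BS{j+r}$ if and only if $(M,\{X^{(j)}\})\models\BS r$. The theory $\WKLs$ consists of $\Delta^0_1$ comprehension, $\BS1+\exp$ and weak K\"onig's lemma. In its models, all initial segments of sets are coded.

\begin{thm}[H\'ajek \cite{Hajek}, Simpson/Smith \cite{SiSm}]\label{thm:wkl}
Let $(M,\{X\})$ be a countable model of $\BS r$, where $r\ge1$.
\begin{enumerate}
\item There is a countable $S\ni X$ with $(M,S)\models\WKLs+\BS r$.
\item If $r\ge2$, every infinite $X$-computable subtree of $k^{<M}$ has a path $Y$ with $(X\oplus Y)'\le_TX'$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} rests on the next two results, which are proved in Sections~\ref{sec:construction} and~\ref{sec:coding}.

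\begin{thm}\label{thm:construction}
Let $n\ge2$, and let $(M,S)$ be a countable model of $\WKLs$ with $B,B',\dots,B^{(n-1)}\in S$. Every $B$-computable $f:[M]^n\to k$ takes at most $t_n$ values on $[G]^n$ for some infinite $G$ with $(G\oplus B)^{(n-1)}\in S$.
\end{thm}

\begin{thm}\label{thm:coding}
Let $n\ge3$, $d\ge1$ and $\ell=t_n-2+d$. Suppose $(M,S)\models\RCAo+\BS{n-1}+\RT^n_{\ell+1,\ell}$, and put
\[
S^*=\{Y:Y\le_TX^{(n-3)}\text{ for some }X\in S\}.
\]
Then either $(M,S)\models\IS r$ for every $r$, or $(M,S^*)\models\RT^3_{d+1,d}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part 1, let $(M,\{B\})$ be a countable model of $\BS n$, and let $f:[M]^i\to k$ be $B$-computable with $2\le i\le n$. Take $S\ni B^{(i-1)}$ with $(M,S)\models\WKLs+\BS{n-i+1}$. Theorem~\ref{thm:construction} gives a solution $G$ with $(G\oplus B)^{(i-1)}\in S$, so $(M,\{G\oplus B\})\models\BS n$. Adding a path given by Theorem~\ref{thm:wkl}.2 also preserves $\BS n$.

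Repeating these two steps $\omega$ times, we obtain a Turing ideal that contains $B$ and satisfies the theory in part 1. The first-order universe is unchanged, so every arithmetical statement about $B$ keeps its truth value. Conservation follows.

For $n=2$, part 2 is Hirst's theorem and part 3 is vacuous. Let $n\ge3$, and note that $(M,S^*)\models\RCAo$ in Theorem~\ref{thm:coding}. For part 2 take $d=2$. Unless all induction holds already, Theorem~\ref{thm:dorais} gives $(M,S^*)\models\BS3$, and thus $(M,S)\models\BS n$. For part 3 we may assume $\ell=t_n-1$, so $d=1$. The second alternative then gives $(M,S^*)\models\ACAo$, so all induction holds in either case.
\end{proof}

\begin{rem}
We do not know whether $\BS{n-1}$ can be dropped from parts 2 and 3 when $n\ge4$. For $\ell>t_n$ we claim only the upper bound in part 1.
\end{rem}

\section{The numbers $t_n$}\label{sec:tree}

The tree below lists the colorings that have to be controlled together with a given coloring of $n$-tuples. The level of a node is the number of jumps needed to compute its coloring, and its word describes the arguments. There are two operations: taking a limit raises the level, and imitating a coloring by a simpler one lowers it.

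A \emph{word} is a finite set of variables, each with a \emph{rank} in $\omega$, together with a total preorder in which equivalent variables have the same rank. Its \emph{classes} are the equivalence classes. We write $VU$ for the word in which all of $V$ comes strictly before all of $U$. A \emph{shuffle} of disjoint words is a word on their union that induces the given preorder on each of them. Every variable also carries a \emph{hidden word}, which is empty if the rank is $0$.

\begin{defi}[the tree $\mathbb T_n$]
Each node $\nu$ has a level $j$ and a word $W_\nu$, and we display it as $(j;W_\nu)$. The root is $(0;x_1x_2\cdots x_n)$, where all $x_i$ have rank $0$. A node with the empty word is a \emph{leaf}. For any other node $(j;W)$ there are two cases.
\begin{itemize}
\item If the last class of $W$ has rank $j$, the node is a \emph{limit node}. Let $a_1,\dots,a_q$ be the variables of this class, $V_1,\dots,V_q$ their hidden words, and $W^-$ the rest of $W$. There is one child $(j+1;W')$ for each shuffle $W'$ of $W^-,V_1,\dots,V_q$.
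\item If the last class has rank less than $j$, the node is a \emph{splitting node}. There is one child $\sigma=(j-1;aU)$ for each decomposition $W=VU$ in which $U$ is nonempty and all its ranks are less than $j$. Here $a$ is a new variable of rank $j$ with hidden word $V_\sigma=V$.
\end{itemize}
In the second case we call $\sigma$ a \emph{sort of rank $j$}, and it is the sort of $a$. Variables of rank $0$ have sort $0$. Let $t_n$ be the number of leaves of $\mathbb T_n$.
\end{defi}

The first part of the next lemma shows that the two cases are exhaustive.

\begin{lem}\label{lem:tree}
\begin{enumerate}
\item In a node $(j;W)$ all variables of $W$ have rank at most $j$, except that the first variable of a child of a splitting node has rank $j+1$.
\item The level of a node plus its number of variables, counting hidden ones at any depth, is at most $n$.
\item $\mathbb T_n$ is finite.
\end{enumerate}
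\end{lem}

\begin{proof}
Part 1 follows by induction. Indeed, the hidden word of a variable of rank $j$ comes from a node of level $j$, so its ranks are at most $j+1$. For part 2, a splitting step lowers the level by one and adds one variable. A limit step raises the level by one and deletes at least one variable.

The tree is finitely branching. Suppose it has an infinite branch, and let $j$ be the largest level occurring infinitely often on it. From some point on, every node of level $j$ on the branch is a splitting node, and so creates a variable of rank $j$. Such variables are deleted only at limit nodes of level $j$. This contradicts part 2.
\end{proof}

\begin{lem}\label{lem:straight}
Let $(j;Vx)$ be a splitting node, where $x$ is a single variable with empty hidden word. Starting from its child $(j-1;ax)$, the tree runs without branching through nodes of level less than $j$ to the limit node $(j;a)$. The only child of that node is $(j+1;V)$.
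\end{lem}

\begin{proof}
Let $r$ be the rank of $x$, and put $a_j=a$. For $i>r$, the only child of $(i;a_{i+1}x)$ is $(i-1;a_ix)$, where $a_i$ hides $a_{i+1}$. After $(r;a_{r+1}x)$ come the limit nodes $(r+1;a_{r+1}),\dots,(j;a_j)$.
\end{proof}

Call a splitting node of level $n-1$ a \emph{top node}. By Lemma~\ref{lem:tree}, a top node $\nu$ has a single variable $x_\nu$, and its hidden word is empty. Let $\sigma_\nu=(n-2;ax_\nu)$ be the only child of $\nu$. By Lemma~\ref{lem:straight}, the tree below $\nu$ is a single path through $\sigma_\nu$ and $\nu^*=(n-1;a)$, ending in a leaf of level $n$.

The sorts of rank $n-1$ are exactly the $\sigma_\nu$. Hence every node of level $n-1$ is a leaf, a top node or some $\nu^*$, and the leaves of level $n$ correspond bijectively to the top nodes.

\begin{rem}
In $\mathbb T_2$ the child of the root is a top node, so $t_2=1$. In $\mathbb T_3$ the child of the root is $(1;xy)$, and each of its two children leads to one top node, so $t_3=2$. In $\mathbb T_4$ the child of the root is $(1;xyz)$. Its children with $U=z$, $U=yz$ and $U=xyz$ have $5$, $2$ and $4$ leaves below them, so $t_4=11$.
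\end{rem}

In both remaining sections, variables range over objects called \emph{atoms}. An atom has a sort, the rank of that sort, and a \emph{stage} in $M$. There is exactly one atom of sort $0$ and stage $s$, which we identify with $s$. Atoms are preordered by comparing first their stages and then their ranks.

A \emph{$W$-tuple} assigns to each variable of $W$ an atom of the same sort, so that the induced preorder is exactly that of $W$. Thus the tuples for the root are the elements of $[M]^n$. Tuples for disjoint words together form a tuple for exactly one shuffle of these words.

\section{Construction}\label{sec:construction}

Fix $M,S,B,f,k$ as in Theorem~\ref{thm:construction}, and put $m=n-2$. For $j\le m$ we have $(M,\{B^{(j)}\})\models\BS2$. Only $\BS1$ is available relative to $B^{(m+1)}$.

We first fix a coded Scott set at each level. Given a sequence $P_j=\la P_j^{[e]}:e\in M\ra$ of functions $M\to k$, called \emph{columns}, a \emph{$j$-class} is a subclass of $k^M$ that is $\Pi^0_1$ in $B^{(j)}$ and finitely many columns. We call it \emph{nonempty} if its tree is infinite. This holds whenever it has a member in $S$.

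\begin{lem}
For each $j\le m$ there is $P_j$ such that $Q_j=P_j\oplus B^{(j)}$ satisfies $Q_j'\le_TB^{(j+1)}$, and every nonempty $j$-class contains a column. An index of this column can be computed from a description of the class.
\end{lem}

\begin{proof}
Let $T_e$ consist of the strings $\rho$ such that the $e$-th machine, with oracles $\rho$, $B^{(j)}$ and $P_j^{[0]},\dots,P_j^{[e-1]}$, does not halt within $|\rho|$ steps. Require that $P_j^{[e]}\rst t\in T_e$ whenever $T_e$ has a string of length $t$. This condition on $P_j$ is $\Pi^0_1$ in $B^{(j)}$.

The requirements with $e,t<t_0$ can be met by choosing, for $e=0,1,\dots$ in turn, a longest string of length at most $t_0$ in $T_e$. So Theorem~\ref{thm:wkl}.2 applies. By padding, each $j$-class is the class of paths of some $T_e$, and $e$ can be found effectively.
\end{proof}

In particular, every function $M\to k$ computable from $B^{(j)}$ and finitely many columns is itself a column, uniformly. Also, $Q_j$ satisfies $\IS1$.

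\begin{lem}[imitation]\label{lem:imitate}
Let $1\le j\le m$, and let $Z:M\to k$ be $Q_j$-computable. There are columns $Z_s$ of $P_{j-1}$, with indices computed from $s$ by $Q_j$, such that every $(j-1)$-class containing $Z$ contains $Z_s$ for all large $s$.
\end{lem}

\begin{proof}
Let $T_e$ be the trees of the $(j-1)$-classes. Given $s$, use $Z$ and $Q_{j-1}'$ to search for $t$ such that the classes with $e<s$ and $Z\rst t\in T_e$ have nonempty intersection. Let $Z_s$ be a column in this intersection.

The search ends. By $\IS1$ relative to $Q_j$, there is $t$ such that for all $e<s$, $Z\rst t\in T_e$ holds only if $Z$ is a path of $T_e$. Finally, if $Z$ is a path of $T_e$ and $s>e$, then $T_e$ is one of the trees used for $Z_s$.
\end{proof}

In this section, the atoms of a sort $\sigma\ne0$ and stage $s$ are the triples $\la\sigma,s,e\ra$ with $e\in M$. We attach to each node $\nu$ of level at most $m+1$ a coloring $c_\nu$ of the $W_\nu$-tuples with values in $k$. The coloring of the root is $f$. If $\sigma=(j;aU)$ is a child of a splitting node, put
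\[
c_\sigma(\la\sigma,s,e\ra,u)=P_j^{[e]}(u).
\]
Thus an atom of positive rank names a coloring of later atoms.

The children of limit nodes are treated by recursion on the level. Let $j\le m$, and suppose the colorings of level $j$ are defined and $Q_j$-computable. We first define the \emph{generic atoms} $\alpha_s(\sigma,v)$ of rank $j$ and stage $s$. For $j=0$ there is just the number $s$.

For $j\ge1$, put $Z(\la\sigma,v,u\ra)=c_\nu(v,u)$ whenever $\sigma=(j-1;aU)$ is a child of a splitting node $\nu$ and $(v,u)$ is a $V_\sigma U$-tuple. Put $Z=0$ elsewhere, and take $Z_s$ from Lemma~\ref{lem:imitate}. For a sort $\sigma$ of rank $j$ and a $V_\sigma$-tuple $v$, let $\alpha_s(\sigma,v)=\la\sigma,s,e\ra$, where $e$ is the index of the column $u\mapsto Z_s(\la\sigma,v,u\ra)$. Then
\begin{equation}\label{eq:generic}
c_\sigma(\alpha_s(\sigma,v),u)=Z_s(\la\sigma,v,u\ra).
\end{equation}

Now let $\mu$ be a child of a limit node $\nu$ of level $j$, and let the last class of $\nu$ have sorts $\sigma_1,\dots,\sigma_q$. A $W_\mu$-tuple has the form $z=(w,v_1,\dots,v_q)$, where $w$ is a $W_\nu^-$-tuple and $v_i$ is a tuple for the $i$-th hidden word. For $s$ above all stages in $z$, put
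\[
h(\la\mu,z\ra,s)=c_\nu(w,\alpha_s(\sigma_1,v_1),\dots,\alpha_s(\sigma_q,v_q)),
\]
and put $h=0$ elsewhere. The tree
\[
\{\rho\in k^{<M}:\exists s\ge|\rho|\ \forall y<|\rho|\ \rho(y)=h(y,s)\}
\]
is infinite and $\Sigma^0_1$ in $Q_j$, hence computable from $B^{(j+1)}$. Choose a path $L$, which is a column of $P_{j+1}$ if $j<m$ and a member of $S$ if $j=m$. Define $c_\mu(z)=L(\la\mu,z\ra)$. This completes the recursion, and it gives the following property.
\begin{itemize}
\item[$(\dag)$] For each $j\le m$ and each finite set of such pairs $\la\mu,z\ra$, there are arbitrarily large $s$ with $h(\la\mu,z\ra,s)=c_\mu(z)$ for all pairs in the set.
\end{itemize}

The coloring of a leaf is a constant. Let $C_0$ be the set of these constants for the leaves of level at most $m+1$. A \emph{side} is a set $C$ with $C_0\subseteq C\subseteq k$ and $|C|\le t_n$. The number of sides is standard. The following notions refer to a fixed side $C$.

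\begin{defi}[conditions]
A \emph{sequence} is a finite sequence $p$ whose $s$-th entry is a finite set of atoms of stage $s$. Let $p\rst i$ result from $p$ by deleting all atoms of rank greater than $i$. An \emph{$i$-extension} of $p$ is an end extension whose new atoms have rank at most $i$.

We say that $p$ is \emph{$j$-valid} if $c_\nu(z)\in C$ for every node $\nu$ of level at most $j$ and every $W_\nu$-tuple $z$ of atoms from $p$. It is \emph{valid} if it is $(m+1)$-valid.
\end{defi}

Deleting atoms preserves $j$-validity. For $j\le m$, $j$-validity is $Q_j$-computable, and by Lemma~\ref{lem:tree}.1 it depends only on $p\rst(j+1)$. Among the $j$-extensions of a fixed sequence, it is computable from $B^{(j)}$ and finitely many columns of $P_j$, since only finitely many atoms of rank $j+1$ are involved.

\begin{defi}[deciding]
Let $i\le m$. An \emph{$i$-property} is a set $\varphi$ of sequences that is $\Sigma^0_1$ in $B^{(i)}$, is closed under end extensions, and satisfies $p\in\varphi\leftrightarrow p\rst i\in\varphi$. We say that $p$ \emph{excludes} $\varphi$ if no $i$-valid $i$-extension of $p$ lies in $\varphi$. It \emph{decides} $\varphi$ if it lies in $\varphi$ or excludes $\varphi$.
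\end{defi}

Suppose $p$ excludes $\varphi$. Then no $i$-valid end extension of $p$ lies in $\varphi$, because we could delete its new atoms of rank greater than $i$. For the same reason, every end extension of $p$ excludes $\varphi$. Exclusion is $\Pi^0_1$ in $Q_i$, so it is computable from $B^{(i+1)}$. Hence, for $i<m$, the sequences deciding an $i$-property form an $(i+1)$-property.

For $j\le m$ and $s\ge|p|$, let $p^j_s$ be the extension of $p$ of length $s+1$ whose new atoms are the generic atoms $\alpha_s(\sigma,v)$ of rank $j$ with $v$ from $p$. For $j=0$ the only new atom is $s$.

\begin{lem}\label{lem:generic}
If $j\le m$ and $p$ is $(j+1)$-valid, then $p^j_s$ is $j$-valid for arbitrarily large $s$.
\end{lem}

\begin{proof}
Consider a tuple from $p^j_s$ that contains a new atom and belongs to a node $\nu$ of level at most $j$. Its last class consists of the new atoms, which have rank $j$. By Lemma~\ref{lem:tree}.1, $\nu$ is a limit node of level $j$. So the color of the tuple is $h(\la\mu,z\ra,s)$ for a child $\mu$ of $\nu$ and a tuple $z$ from $p$. There are finitely many such pairs $\la\mu,z\ra$, and $c_\mu(z)\in C$ for each of them. Apply $(\dag)$.
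\end{proof}

\begin{lem}\label{lem:decide}
Let $1\le j\le m$, let $\varphi$ be a $(j-1)$-property, and let $p$ be $(j+1)$-valid. Then some $j$-valid $j$-extension of $p$ decides $\varphi$.
\end{lem}

\begin{proof}
We may assume that no $j$-valid $(j-1)$-extension of $p$ lies in $\varphi$. For a $(j-1)$-extension $q$ of $p$, say that $q$ \emph{obeys} $Y\in k^M$ if $Y(\la\sigma,v,u\ra)\in C$ whenever
\begin{itemize}
\item $\sigma=(j-1;aU)$ is a sort of rank $j$,
\item $v$ is a $V_\sigma$-tuple from $p$, and
\item $u$ is a $U$-tuple of new atoms of $q$.
\end{itemize}
Let $\mathcal K$ be the class of all $Y$ that are obeyed by no $(j-1)$-valid $(j-1)$-extension of $p$ in $\varphi$. This is a $(j-1)$-class.

The function $Z$ of level $j$ belongs to $\mathcal K$. To see this, let $q$ be a $(j-1)$-valid $(j-1)$-extension of $p$ that obeys $Z$. A tuple from $q$ for a node of level $j$ either comes from $p$ or ends in new atoms, which have rank less than $j$. In the latter case the node is a splitting node, and the old and new atoms give one of its decompositions $VU$. In both cases the color lies in $C$. So $q$ is $j$-valid, and hence $q\notin\varphi$.

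By Lemmas~\ref{lem:imitate} and~\ref{lem:generic}, there is $s$ such that $Z_s\in\mathcal K$ and $p^j_s$ is $j$-valid. Suppose a $(j-1)$-valid $(j-1)$-extension of $p^j_s$ lies in $\varphi$. Delete its atoms of stage $s$. The result is a $(j-1)$-valid $(j-1)$-extension of $p$ in $\varphi$, and it obeys $Z_s$ by \eqref{eq:generic}. This contradicts $Z_s\in\mathcal K$. So $p^j_s$ excludes $\varphi$.
\end{proof}

Let $\Gamma\in S$ be an infinite sequence all of whose initial segments are valid. Call $\Gamma$ \emph{$i$-generic} if every $i$-property is decided by one of its initial segments.

\begin{lem}\label{lem:jump}
Suppose $\Gamma$ is $m$-generic, and let $G$ be its set of atoms of rank $0$. Then $G$ is infinite, $f([G]^n)\subseteq C$, and $(G\oplus B)^{(m+1)}\in S$.
\end{lem}

\begin{proof}
Suppose $\Gamma$ is $j$-generic with $j\ge1$, and let $\varphi$ be a $(j-1)$-property. By Lemma~\ref{lem:decide}, no initial segment of $\Gamma$ excludes the $j$-property of deciding $\varphi$. So some initial segment decides $\varphi$. It follows that $\Gamma$ is $i$-generic for all $i\le m$.

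By Lemma~\ref{lem:generic}, no initial segment excludes the $0$-property of containing a number above a given $x$. Thus $G$ is infinite. Validity at the root gives $f([G]^n)\subseteq C$.

Let $i\le m$. A statement that is $\Sigma^0_1$ in $(\Gamma\rst i)\oplus B^{(i)}$ says that some initial segment of $\Gamma$ lies in a certain $i$-property, found uniformly. To evaluate it, use $B^{(i+1)}$ to search for an initial segment of $\Gamma\rst(i+1)$ that decides this property. Therefore
\[
\bigl((\Gamma\rst i)\oplus B^{(i)}\bigr)'\le_T(\Gamma\rst(i+1))\oplus B^{(i+1)}.
\]
By induction on $i$, we get $(G\oplus B)^{(m+1)}\le_T\Gamma\oplus B^{(m+1)}\in S$.
\end{proof}

It remains to find an $m$-generic $\Gamma$ for some side. A recursion relative to $B^{(m+1)}$ may run only along a proper cut. So each step must decide a whole finite block of properties, and cannot do so by treating them one at a time. We therefore shrink the set of permitted extensions using only information of level $m$, and consult the colorings of the top nodes just once.

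Fix an effective list $\la\varphi_e:e\in M\ra$ of the $m$-properties.

\begin{lem}[blocking]\label{lem:block}
Let $b\in M$, and for each side $C$ let $p_C$ be valid for $C$. Then for some side $C$, there is a valid end extension of $p_C$ that decides $\varphi_e$ for all $e<b$.
\end{lem}

\begin{proof}
By adding empty entries, we may assume that all $p_C$ have the same length $s_0$. Let $p_C^+$ be $p_C$ followed by one more empty entry. The \emph{score} of a sequence $q$ is the number of $e<b$ with $q\in\varphi_e$. This is well defined by $\IS1$ relative to $B^{(m)}$, and having score at least $u$ is $\Sigma^0_1$ in $B^{(m)}$.

A \emph{top coloring} $w$ assigns a color $w(\nu,x)<k$ to each top node $\nu$ and each atom $x$ of the sort of $x_\nu$. One example is $w^*(\nu,x)=c_\nu(x)$, which belongs to $S$.

If $w$ is a column of $P_m$, let $a_{\nu,w}$ be the atom of sort $\sigma_\nu$ and stage $s_0$ that names the column $w(\nu,\cdot)$. Put
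\[
\Lambda(w)=\{c_{\nu^*}(a_{\nu,w}):\nu\text{ is a top node}\}.
\]
Since the top nodes correspond to the leaves of level $n$, the set $C_0\cup\Lambda(w)$ is a side.

For a finite family $R$ of top colorings, call $q$ \emph{$(C,R)$-admissible} if
\begin{itemize}
\item $q$ is an $m$-extension of $p^+_C$ and is $m$-valid for $C$, and
\item $w(\nu,x)\in C$ for all $w\in R$, all top nodes $\nu$, and all new atoms $x$ of the sort of $x_\nu$.
\end{itemize}

A \emph{plan} is a nonempty finite tree $T$ of strings of sides, in which every string has all or none of its immediate successors. A \emph{labeling} assigns a top coloring $w_\tau$ to each non-terminal $\tau\in T$. Put
\[
R_C(\tau)=\{w_\rho:\rho^\frown C\preceq\tau\},\qquad
u_C(\tau)=b-|\{\rho:\rho^\frown C\preceq\tau\}|.
\]
The labeling is \emph{good} if, for every non-terminal $\tau$ and every side $C$, no $(C,R_C(\tau)\cup\{w_\tau\})$-admissible sequence has score at least $u_C(\tau)$.

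The good labelings of $T$ form an $m$-class, uniformly in $T$. Call $T$ \emph{feasible} if this class is nonempty. The plan consisting of the empty string is feasible. Since $p_C^+$ itself is always admissible, a feasible plan has $u_C(\tau)>0$ for all $C$ and all non-terminal $\tau$. So its height is at most $b$ times the number of sides.

The feasible plans therefore form a bounded set that is $\Pi^0_1$ in $Q_m$, and this set is finite. Choose a feasible $T$ of maximal size, and a good labeling by columns of $P_m$.

The map $\rho\mapsto\Lambda(w_\rho)$ on the non-terminal strings is coded. Starting from the empty string and always appending the side $C_0\cup\Lambda(w_\rho)$, we reach a terminal $\tau\in T$ such that
\begin{equation}\label{eq:branch}
\Lambda(w)\subseteq C\quad\text{for every side $C$ and every }w\in R_C(\tau).
\end{equation}
We also have, for every side $C$,
\begin{equation}\label{eq:upper}
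\text{every $(C,R_C(\tau))$-admissible sequence has score at most }u_C(\tau).
\end{equation}
This is trivial if $C$ does not occur in $\tau$. Otherwise it is goodness at the longest $\rho$ with $\rho^\frown C\preceq\tau$.

Now add the immediate successors of $\tau$ to $T$, and label $\tau$ by $w^*$. The larger plan is not feasible. This labeling belongs to $S$, so it cannot be good, and it can fail only at $\tau$. Hence there are a side $C$ and a $(C,R_C(\tau)\cup\{w^*\})$-admissible $q$ with score at least $u_C(\tau)$.

Let $q'$ be obtained from $q$ by putting the atoms $a_{\nu,w}$, for all top nodes $\nu$ and all $w\in R_C(\tau)$, into the empty entry at $s_0$. These atoms have rank $m+1$, so $q'$ lies in the same $m$-properties as $q$.

We check that $q'$ is valid for $C$. At levels up to $m$, the only tuples involving the inserted atoms are pairs $(a_{\nu,w},x)$ for the node $\sigma_\nu$, where $x$ is a new atom of $q$. Such a pair has color $w(\nu,x)\in C$. At level $m+1$ there are three kinds of nodes.
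\begin{itemize}
\item Leaves have their colors in $C_0$.
\item For a top node $\nu$, atoms of $p_C$ have color in $C$ because $p_C$ is valid, and new atoms $x$ have color $w^*(\nu,x)\in C$.
\item For $\nu^*$, the relevant atoms are those of $p_C$ and the inserted ones. The latter have color in $C$ by \eqref{eq:branch}.
\end{itemize}

Finally, suppose that $e<b$, that $q'\notin\varphi_e$, and that an $m$-valid $m$-extension $r$ of $q'$ lies in $\varphi_e$. Then $r$ has score greater than $u_C(\tau)$. Its validity at the nodes $\sigma_\nu$ shows that $r$ becomes $(C,R_C(\tau))$-admissible when its entry at $s_0$ is emptied. This contradicts \eqref{eq:upper}. So $q'$ decides $\varphi_e$ for every $e<b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
A \emph{family} consists of a valid sequence $p_C$ for each side $C$, together with one marked side. If $b$ codes a family, let $F(b)$ be the least code above $b$ of a family obtained as follows: mark some side $C$, and replace $p_C$ by a valid end extension of length greater than $b$ that decides $\varphi_e$ for all $e<b$. By Lemma~\ref{lem:block}, $F(b)$ exists. Validity and deciding are computable from members of $S$, so $F\in S$.

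Iterate $F$, starting from a family of empty sequences. The set of iterates is $\Delta^0_1$ in $F$ and has no largest element, so it is unbounded. As the number of sides is standard, some side $C$ is marked in unboundedly many iterates. The union $\Gamma$ of the sequences $p_C$ in the iterates then belongs to $S$ and is $m$-generic. Apply Lemma~\ref{lem:jump}, recalling that $|C|\le t_n$ and $m+1=n-1$.
\end{proof}

\section{Coding}\label{sec:coding}

We now prove Theorem~\ref{thm:coding} by reading $\mathbb T_n$ from the leaves to the root. We design a coloring for which the leaves cannot be avoided, and use the place of two leaves to insert a given coloring of triples.

For $n=3$ the theorem is trivial, since $S^*=S$ and $\ell=d$. So let $n\ge4$, $r=n-3$ and $m=n-2$. For $X\in S$, the set $X^{(r)}$ satisfies $\BS2$ and $X^{(m)}$ satisfies $\BS1$.

Assume that arithmetical induction fails in $(M,S)$. There are then $e\ge m$ and $B_0\in S$ such that $\IS e$ holds in $(M,S)$ and $\IS{e+1}$ fails relative to $B_0$. Let $h:[M]^3\to d+1$ belong to $S^*$, and choose $B\in S$ with $B_0\le_TB$ and $h\le_TB^{(r)}$. We have
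\begin{equation}\label{eq:nocollapse}
B^{(j)}\not\le_T(H\oplus B)^{(j-1)}\qquad\text{for all }H\in S\text{ and }1\le j\le m.
\end{equation}
Otherwise every $\Sigma^B_j$ formula would be $\Delta^{H\oplus B}_j$. Every $\Sigma^B_{e+1}$ formula would then be $\Sigma^{H\oplus B}_e$, contrary to the choice of $e$ and $B_0$.

For $1\le j\le m$, enumerate $B^{(j)}$ relative to $B^{(j-1)}$ and define the \emph{$j$-boundaries} as follows. The first is $0$. The one after $s$ is the least $s'>s$ by which all elements of $B^{(j)}$ below $s$ have been enumerated. The $j$-boundaries form an infinite $B^{(j)}$-computable set. Call $x<y$ \emph{separated} if $x\le s<y$ for some $r$-boundary $s$.

We single out some nodes. Start at the root, and at each splitting node let $U$ be the last variable alone. By Lemma~\ref{lem:straight}, this path passes through $\pi=(r;xyz)$ and then $\pi'=(r+1;xy)$, where $x,y,z$ have rank $0$. Let $\xi$ be the child of $\pi$ on this path. The node $\pi'$ has two children: $\eta_1$, with $U=y$, and $\zeta=(r;bxy)$, with $U=xy$. Let $\eta_2$ be the child of $\zeta$ with $U=y$.

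By Lemma~\ref{lem:straight}, $\eta_1$ leads without branching to the top node $(r+2;x)$. Likewise $\eta_2$ leads to $(r+1;bx)$, and from there to the top node $(r+2;b)$. So each of $\eta_1,\eta_2$ has exactly one leaf below it.

Prune $\mathbb T_n$ by deleting everything strictly below $\eta_1$, $\eta_2$ and the top nodes. From now on, nodes and sorts refer to the pruned tree. It has $t_n$ terminal nodes, and all its other nodes have level at most $m$. Give $\eta_1$ and $\eta_2$ a dummy color $*$. Give the other $t_n-2$ terminal nodes distinct colors, different from $*$ and from the values of $h$.

In this section, the atoms of a sort $\sigma\ne0$ and stage $s$ are the triples $\la\sigma,s,v\ra$, where $v$ is a $V_\sigma$-tuple. Working from the terminal nodes to the root, we define a coloring $c_\nu$ of the $W_\nu$-tuples for each node $\nu$. If $\nu$ is not terminal and has level $j$, then $c_\nu$ will be $B^{(j)}$-computable.
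\begin{itemize}
\item If $\nu$ is terminal, then $c_\nu$ is constant, with the color chosen above.
\item Let $\nu$ be a limit node of level $j$. A tuple has the form $(w,a_1,\dots,a_q)$, where $a_i=\la\sigma_i,s,v_i\ra$. (If $j=0$, then $a_i=s$ and $v_i$ is empty.) The tuple $(w,v_1,\dots,v_q)$ belongs to exactly one child $\mu$. Let $c_\nu(w,a_1,\dots,a_q)$ be the stage $s$ value of a fixed $B^{(j)}$-computable approximation converging to $c_\mu(w,v_1,\dots,v_q)$. Such an approximation exists by the limit lemma if $j<m$. If $j=m$, then $\mu$ is terminal and we use its color.
\item Let $\nu$ be a splitting node of level $j$. Given a tuple, let $s$ be the largest $j$-boundary strictly below the stage of its last atom. Let $v$ consist of its atoms of stage at most $s$, and $u$ of the others. If this cut is the decomposition belonging to a child $\sigma$, put $c_\nu(v,u)=c_\sigma(\la\sigma,s,v\ra,u)$. If there is no such $s$ or no such child, use the color $*$.
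\item There is one exception to the last clause. If $x,y$ are separated and $y,z$ are separated, put $c_\pi(x,y,z)=h(x,y,z)$.
\end{itemize}
Observe that $c_{\pi'}(x,y)=*$ whenever $x,y$ are separated. Indeed, the evaluation passes either to $\eta_1$, or to $\zeta$ and then to $\eta_2$.

The coloring $f$ of the root is $B$-computable and has a standard number of colors. Hence there is an infinite $H\in S$ with $|f([H]^n)|\le\ell$. Put $C=f([H]^n)\cup\{*\}$.

We next collect the atoms that are compatible with $H$. Let $A_0=H$. For $1\le j\le m$, obtain $A_j$ from $A_{j-1}$ by adding each atom $a$ of a sort $\sigma$ of rank $j$ such that
\[
c_\sigma(a,u)\in C\quad\text{for all $u$ from $A_{j-1}$ for which $(a,u)$ is a $W_\sigma$-tuple.}
\]
Then $A_j\le_T(H\oplus B)^{(j)}$. Put $A=A_m$.

\begin{claim}
The following hold, \textup{(a)} for $j\le m+1$ and \textup{(b)} for $j\le m$.
\begin{itemize}
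\item[\textup{(a)}] For every node $\nu$ of level $j$, $c_\nu$ takes values in $C$ on tuples from $A$.
\item[\textup{(b)}] Let $\sigma_1,\dots,\sigma_q$ be sorts of rank $j$, where $q$ is standard, and let $v_i$ be a $V_{\sigma_i}$-tuple from $A$. Assume that $v_i$ is not a separated pair if $\sigma_i=\xi$. Then there are arbitrarily large $s$ such that $\la\sigma_i,s,v_i\ra\in A$ for all $i$.
\end{itemize}
\end{claim}

\begin{proof}
We use induction on $j$. Statement (a) holds for the root by the definition of $C$, and for children of splitting nodes by the definition of $A$. This covers level $0$. For $j=0$, statement (b) just means that $H$ is infinite.

Let $1\le j\le m$, and assume (a) at level $j$. Suppose (b) fails for all $s\ge s_0$, where $s_0$ exceeds the stages in the $v_i$. For each such $s$, the set $(H\oplus B)^{(j-1)}$ can search for $i$ and a tuple $u$ from $A_{j-1}$ with
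\[
c_{\sigma_i}(\la\sigma_i,s,v_i\ra,u)\notin C.
\]
All stages in $u$ exceed $s$. Let $g(s)$ be the last stage of the tuple found.

Let $s\ge s_0$ be a $j$-boundary, and suppose $g(s)$ is at most the next $j$-boundary. For the parent $\nu$ of $\sigma_i$ we then have
\[
c_\nu(v_i,u)=c_{\sigma_i}(\la\sigma_i,s,v_i\ra,u)\notin C.
\]
The exception for $\pi$ does not interfere here. If $\nu=\pi$, then either $u$ contains both $y$ and $z$, which are therefore not separated, or $\sigma_i=\xi$ and $x,y$ are not separated. So we have contradicted (a).

Thus $g(s)$ exceeds the next $j$-boundary whenever $s\ge s_0$ is a $j$-boundary. Put $\bar g(x)=\max\{g(s):s_0\le s\le x\}$. For large $x$, there are two $j$-boundaries above $x$ and below $\bar g(\bar g(x))$. So $B^{(j)}$ has been enumerated below $x$ by stage $\bar g(\bar g(x))$. This gives $B^{(j)}\le_T(H\oplus B)^{(j-1)}$, contrary to \eqref{eq:nocollapse}. Hence (b) holds for $j$.

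Finally, assume (a) and (b) for $j\le m$. Let $\mu$ be a child of a limit node $\nu$ of level $j$, and let $(w,v_1,\dots,v_q)$ be a $W_\mu$-tuple from $A$. If $\mu=\pi'$ and this tuple is a separated pair, its color is $*\in C$.

Otherwise (b) applies, because the sort $\xi$ occurs in the last class of no limit node other than the parent of $\pi'$. So for arbitrarily large $s$, all $a_i=\la\sigma_i,s,v_i\ra$ lie in $A$. By (a), $c_\nu(w,a_1,\dots,a_q)\in C$ for these $s$. For large $s$ this color equals $c_\mu(w,v_1,\dots,v_q)$. This proves (a) at level $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Every terminal node other than $\eta_1,\eta_2$ has a tuple from $A$. For a leaf, this is the empty tuple. The variable of a top node has empty hidden word, so (b) supplies an atom for it. By (a), the $t_n-2$ colors of these nodes all belong to $f([H]^n)$.

Let $H'\le_TH\oplus B^{(r)}$ be an infinite subset of $H$ in which any two elements are separated. Then $H'\in S^*$. By (a) for the node $\pi$, every value of $h$ on $[H']^3$ also belongs to $f([H]^n)$. So $h$ takes at most $\ell-(t_n-2)=d$ values on $[H']^3$. Since $h$ was arbitrary, $(M,S^*)\models\RT^3_{d+1,d}$.
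\end{proof}

\begin{thebibliography}{99}
\bibitem{CJS} P.~Cholak, C.~Jockusch and T.~Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symb. Log.} 66 (2001), 1--55.
\bibitem{CP} P.~Cholak and L.~Patey. Thin set theorems and cone avoidance. \emph{Trans. Amer. Math. Soc.} 373 (2020), 2743--2773.
\bibitem{CSY} C.~T.~Chong, T.~Slaman and Y.~Yang. The inductive strength of Ramsey's theorem for pairs. \emph{Adv. Math.} 308 (2017), 121--141.
\bibitem{DDHMS} F.~Dorais, D.~Dzhafarov, J.~Hirst, J.~Mileti and P.~Shafer. On uniform relationships between combinatorial problems. \emph{Trans. Amer. Math. Soc.} 368 (2016), 1321--1359.
\bibitem{FKWY} M.~Fiori-Carones, L.~Ko{\l}odziejczyk, T.~L.~Wong and K.~Yokoyama. An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion. arXiv:2112.10876.
\bibitem{Hajek} P.~H\'ajek. Interpretability and fragments of arithmetic. In \emph{Arithmetic, Proof Theory, and Computational Complexity}, Oxford University Press, 1993.
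\bibitem{Hirst} J.~Hirst. \emph{Combinatorics in Subsystems of Second Order Arithmetic}. PhD thesis, Pennsylvania State University, 1987.
\bibitem{Hwang} Hwang. Proof of the $\Pi^1_1$-conservativity of $\RT^2_2$ over $\RCAo+\BS2$, 2026, as reported in \cite{Patey}.
\bibitem{LPM} Q.~Le Hou\'erou, L.~Levy Patey and A.~Mimouni. The reverse mathematics of the pigeonhole hierarchy. arXiv:2407.01236.
\bibitem{LPY} Q.~Le Hou\'erou, L.~Levy Patey and K.~Yokoyama. $\Pi^0_4$ conservation of Ramsey's theorem for pairs. \emph{J. Lond. Math. Soc.} 113 (2026), e70419.
\bibitem{MY} Y.~Miyata and K.~Yokoyama. Thin set theorem for arbitrarily many colors implies bounding. arXiv:2608.25339.
\bibitem{MP} B.~Monin and L.~Patey. The weakness of the pigeonhole principle under hyperarithmetical reductions. arXiv:1905.08425.
\bibitem{Patey} L.~Patey. The first-order part of the Ordered Variable Word theorem. arXiv:2610.27643.
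\bibitem{PY} L.~Patey and K.~Yokoyama. The proof-theoretic strength of Ramsey's theorem for pairs and two colors. \emph{Adv. Math.} 330 (2018), 1034--1070.
\bibitem{SS} D.~Seetapun and T.~Slaman. On the strength of Ramsey's theorem. \emph{Notre Dame J. Formal Logic} 36 (1995), 570--582.
\bibitem{Simpson} S.~Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.
\bibitem{SiSm} S.~Simpson and R.~Smith. Factorization of polynomials and $\Sigma^0_1$ induction. \emph{Ann. Pure Appl. Logic} 31 (1986), 289--306.
\bibitem{SY} T.~Slaman and K.~Yokoyama. The strength of Ramsey's theorem for pairs and arbitrarily many colors. \emph{J. Symb. Log.} 83 (2018), 1610--1617.
\bibitem{Wang} W.~Wang. Some logically weak Ramseyan theorems. \emph{Adv. Math.} 261 (2014), 1--25.
\end{thebibliography}

\end{document}
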